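\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\ff}{\mathfrak f}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Rc}{\mathcal R}
\newcommand{\fa}{\mathsf a}
\newcommand{\hX}{\widehat X}
\newcommand{\VMO}{\mathrm{VMO}}

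\begin{document}

\title[Global maximal hypoellipticity]{Global Maximal Hypoellipticity with VMO Coefficients: From Graded Lie Groups to Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the systems of polynomials in weighted H\"ormander vector fields, on a manifold of bounded geometry, that obey a global maximal estimate in $L_p$, $1<p<\infty$. The criterion is Rockland's condition on the Helffer--Nourrigat cone enlarged by its limits at infinity. The leading coefficients need only be bounded and of vanishing mean oscillation. Symmetric systems satisfying the criterion are self-adjoint. On every graded Lie group of dimension at least two, we prove that vanishing mean oscillation is the optimal hypothesis on the coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A polynomial $P$ of order $m$ in H\"ormander vector fields is maximally hypoelliptic when $Pu$ and $u$ control all derivatives of $u$ of order $m$ along those fields. Since Rothschild and Stein \cite{RS}, this property has been studied through nilpotent models. For invariant operators on graded groups, Helffer and Nourrigat \cite{HN79} derived it from Rockland's condition. Their conjectural criterion for general vector fields \cite{HN85} was proved by Androulidakis, Mohsen and Yuncken \cite{AMY}; see \cite{Mo26a,Mo26b} for abstract and microlocal versions. Street \cite{St23} showed that the $L_2$ estimate implies the $L_p$ estimates. These results on general vector fields are local and concern smooth coefficients.

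Liu, McDonald, Sukochev and Zanin \cite{LMSZ} obtained a global theorem. They consider scalar operators on a graded group whose coefficients are bounded with all derivatives. If the frozen principal parts are uniformly Rockland, they prove estimates in the $L_2$ Sobolev scale of the whole group. For symmetric operators they also prove global regularity and self-adjointness.

We replace the group by any H\"ormander system of bounded geometry, with no constant rank assumption. We also allow matrix coefficients of vanishing mean oscillation and every exponent $1<p<\infty$, and we prove that our condition is necessary as well as sufficient (Theorem \ref{thm-main}). Self-adjointness holds in the same generality (Theorem \ref{thm-sym}). For smooth coefficients, global regularity needs no symmetry (Theorem \ref{thm-scale}). On graded groups, no real coefficient outside $\VMO$ can be admitted (Theorem \ref{thm-sharp}).

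Estimates with $\VMO$ coefficients go back to Chiarenza, Frasca and Longo \cite{CFL}; see \cite{DK} for Euclidean systems of higher order. For H\"ormander fields they are known for second order operators with a real positive definite coefficient matrix, locally \cite{BrB,BZ} and, for homogeneous fields, globally \cite{BiB}.

Our proof freezes the geometry together with the coefficients. A blow-up argument and a Liouville theorem, in the spirit of Simon \cite{Si}, give an inequality for a weak oscillation on each small ball. A version of Wilson's intrinsic square function \cite{Wi} then sums these inequalities over all positions and scales. The Liouville theorem rests on results of Hebisch \cite{He} and of Christ, Geller, G{\l}owacki and Polin \cite{CGGP} about convolution on groups. We do not use the local theorem of \cite{AMY}.

\subsection{H\"ormander systems of bounded geometry}

Let $M$ be a connected Riemannian manifold with volume $\mu$. We assume that its injectivity radius is positive and that its curvature is $C_b^\infty$, which means bounded with all covariant derivatives. Let $X_1,\dots,X_q$ be real $C_b^\infty$ vector fields with weights $v_1,\dots,v_q\in\N=\{1,2,\dots\}$. Let $v$ be the least common multiple of the weights. For a word $\alpha=\alpha_1\cdots\alpha_k$, put $X^\alpha=X_{\alpha_1}\cdots X_{\alpha_k}$ and $|\alpha|=\sum_i v_{\alpha_i}$.

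Fix $N\geqslant\max_j v_j$. Let $\ff$ be the free Lie algebra on generators $Y_j$ of weights $v_j$, modulo the brackets of weight greater than $N$. Let $F$ be its simply connected group, with dilations $\delta_t$. Elements of $\ff$ act on $F$ as left-invariant vector fields. We fix a Euclidean norm on $\ff$ with an orthonormal basis $(\xi_k)$ of homogeneous elements, of weights $d_k$. Substituting $X_j$ for $Y_j$ in the brackets of weight at most $N$ defines a linear map $\xi\mapsto X_\xi$. We assume the uniform H\"ormander condition
\begin{equation}\label{eq-horm}
\sup_{|\xi|\leqslant1}\langle\zeta,X_\xi(x)\rangle\geqslant c|\zeta|,\qquad x\in M,\quad\zeta\in T_x^*M,
\end{equation}
with $c>0$. This covers all H\"ormander systems on closed manifolds, their lifts to coverings, and invariant H\"ormander systems on connected Lie groups.

The control distance $\rho(x,y)$ is the infimum of those $t$ for which $x$ and $y$ are joined, in unit time, by a path with velocity $\sum_kc_k(s)t^{d_k}X_{\xi_k}$, $|c_k|\leqslant1$. All balls $B(x,t)$ refer to $\rho$, and $a_{x,t}$ is the average of $a$ on $B(x,t)$. We write $a\in\VMO$ if
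\[
\omega_a(r):=\sup_{x\in M,\ t\leqslant r}\fint_{B(x,t)}|a-a_{x,t}|\,d\mu\longrightarrow0\qquad(r\to0).
\]

For $k\in v\Z$, $k\geqslant0$, let $W^k_p$ be the closure of $C_c^\infty(M)$ in the norm $\|u\|_{k,p}=\sum_{|\alpha|\leqslant k}\|X^\alpha u\|_p$. Let $W^{-k}_p$ be the dual of $W^k_{p'}$. It consists of the distributions $\sum_{|\beta|\leqslant k}X^\beta f_\beta$ with $f_\beta\in L_p$, and its norm is equivalent to $\inf\sum\|f_\beta\|_p$. On a graded group these spaces belong to the usual scale $(W^s_p)_{s\in\R}$; see Section \ref{sec-groups}.

\subsection{Differential operators}

Let $m\in v\N$. We consider
\begin{equation}\label{eq-P}
P=\sum_{|\alpha|\leqslant m}a_\alpha X^\alpha,
\end{equation}
where the $a_\alpha$ are bounded measurable complex matrices, possibly rectangular. Write $a=(a_\alpha)_{|\alpha|=m}$ for the leading coefficients. For a constant tuple $\fa$ of the same shape, put $P_\fa=\sum_{|\alpha|=m}\fa_\alpha Y^\alpha$. The formal adjoint $P^\dagger u=\sum(X^\alpha)^\dagger(a_\alpha^*u)$ is a distribution for every $u\in L_p$.

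For $\ell\in\ff^*$, let $\pi_\ell$ be Kirillov's irreducible representation of $F$, and let $\Hc_\ell^\infty$ be its space of smooth vectors.

\begin{definition}\label{def-UR}
Let $\Gamma(P)$ be the set of limits $(\fa,\ell)$ of sequences $(a_{x_n,t_n},\ell_n)$ with
\[
x_n\in M,\qquad t_n\to0,\qquad \ell_n(\xi)=\langle\zeta_n,X_{\delta_{t_n}\xi}(x_n)\rangle,\quad\zeta_n\in T_{x_n}^*M.
\]
We call $P$ \emph{uniformly Rockland} if $\pi_\ell(P_\fa)$ is injective on tuples of smooth vectors for all $(\fa,\ell)\in\Gamma(P)$ with $\ell\neq0$.
\end{definition}

Sequences with $x_n\to x$ give the Helffer--Nourrigat cone at $x$. Here $x_n$ may also tend to infinity. On a graded group, Definition \ref{def-UR} agrees with that of \cite{LMSZ}, and $m\in v\N$ is no restriction (Lemma \ref{lem-groups}).

\subsection{Main results}

\begin{theorem}\label{thm-main}
Let the leading coefficients of $P$ belong to $\VMO$. The following are equivalent.
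\begin{enumerate}[{\rm(i)}]
\item $P$ is uniformly Rockland.
\item For every $p\in(1,\infty)$ there is a constant $C$ such that
\begin{equation}\label{eq-main}
\|u\|_{m,p}\leqslant C\big(\|Pu\|_p+\|u\|_p\big),\qquad u\in W^m_p.
\end{equation}
\item The estimate \eqref{eq-main} holds for some $p\in(1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-sym}
Let $P$ be uniformly Rockland and symmetric on $C_c^\infty$, with leading coefficients in $\VMO$. Let $1<p<\infty$.
\begin{enumerate}[{\rm(i)}]
\item For real $c$ with $|c|$ large, $P+ic:W^m_p\to L_p$ is invertible, and its inverse is bounded uniformly in $c$.
\item If $u\in L_p$ and $P^\dagger u\in L_p$, then $u\in W^m_p$.
\item $P$ is self-adjoint on $L_2$ with domain $W^m_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-scale}
Let $P$ be uniformly Rockland with $C_b^\infty$ coefficients, and let $1<p<\infty$. Let $s,\sigma\in m\Z$, or let $M$ be a graded group and $s,\sigma\in\R$.
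\begin{enumerate}[{\rm(i)}]
\item If $u\in W^\sigma_p$ and $Pu\in W^s_p$, then $u\in W^{s+m}_p$ and
\[
\|u\|_{s+m,p}\leqslant C\big(\|Pu\|_{s,p}+\|u\|_{\sigma,p}\big).
\]
\item If $P$ is symmetric, then $P+ic:W^{s+m}_p\to W^s_p$ has a uniformly bounded inverse for real $c$ with $|c|$ large.
\end{enumerate}
\end{theorem}

The three main theorems of \cite{LMSZ} are contained in the case of scalar operators with $C_b^\infty$ coefficients on a graded group, with $p=2$.

The range of $p$ is optimal, since \eqref{eq-main} classically fails at $p=1$ and $p=\infty$ for the Laplacian on $\R^2$. Example \ref{ex} shows that the limits at infinity cannot be replaced by a uniform bound on the pointwise cones. Our last theorem shows that, on groups, the class of coefficients is optimal too. We do not prove its analogue on general $M$.

\begin{theorem}\label{thm-sharp}
Let $G$ be a graded group with $\dim G\geqslant2$. Let $1<p<\infty$, and let $b\in L_\infty(G)$ be real. The following are equivalent.
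\begin{enumerate}[{\rm(i)}]
\item $b\in\VMO$.
\item $P_0+bP_1$ satisfies \eqref{eq-main} whenever $P_0,P_1$ are $2\times2$ matrices of invariant operators, homogeneous of the same order $m\in v\N$, such that $P_0+zP_1$ is Rockland for every $z\in\C$.
\end{enumerate}
\end{theorem}

Here an invariant operator is called Rockland if it is injective on the smooth vectors of every nontrivial irreducible unitary representation.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec-prelim} describes the scaling maps and the nilpotent models.
\item Section \ref{sec-sob} constructs smoothing operators and localises the $L_p$ norm in position and scale.
\item Section \ref{sec-ops} proves the four theorems and gives the example.
\item Appendix \ref{sec-app} proves the Liouville theorem.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Scaling maps}

By \eqref{eq-horm}, every $C_b^\infty$ vector field is a combination of the $X_{\xi_k}$ with $C_b^\infty$ coefficients. In particular,
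\begin{equation}\label{eq-brackets}
\text{every bracket of the $X_j$ of weight $>N$ lies in }\sum\nolimits_kC_b^\infty\cdot X_{\xi_k}.
\end{equation}
We may therefore use the following theorem of Nagel, Stein and Wainger \cite{NSW}, in the quantitative form of \cite{St11,SS}. Its constants depend only on bounds for the fields, their structure functions and the density in a coordinate ball of fixed size. Hence they are uniform on $M$. Let $\B$ be the unit ball of $\R^{\dim M}$.

\begin{theorem}\label{thm-nsw}
There is $t_*>0$ such that, for $x\in M$ and $t\leqslant t_*$, there is a diffeomorphism $\Psi=\Psi_{x,t}$ of $\B$ onto an open subset of $B(x,t)$, with $\Psi(0)=x$. The following hold uniformly in $(x,t)$.
\begin{enumerate}[{\rm(i)}]
\item The fields $\hX_\xi=\Psi^*X_{\delta_t\xi}$, $|\xi|\leqslant1$, are bounded in every $C^k(\B)$. The maps $\xi\mapsto\hX_\xi(z)$, $z\in\B$, have bounded right inverses.
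\item $\Psi^*\mu=\mu(B(x,t))\,h\,dz$, where $h$ and $1/h$ are bounded in every $C^k(\B)$.
\item $\mu(B(x,2t))\leqslant C\mu(B(x,t))$.
\end{enumerate}
\end{theorem}

Write $\hX_j=\hX_{Y_j}$. Comparing admissible paths with Euclidean segments, we get from (i), for $|z|\leqslant\frac34$ and $z'\in\B$,
\begin{equation}\label{eq-dist}
c|z-z'|\leqslant t^{-1}\rho(\Psi z,\Psi z')\leqslant C|z-z'|^{1/N},\qquad B(\Psi z,ct)\subset\Psi(\B).
\end{equation}

Define $\Phi(\exp\xi)=e^{\hX_\xi}0$ for small $\xi$. By (i) and the inverse function theorem, there is a fixed set $\Omega=\exp\{|\xi|<r_0\}$ with the following property. Near $\overline\Omega$, the map $\Phi$ takes values in $\frac14\B$ and is a coordinate projection after a change of variables with uniform bounds. In particular, the push-forward of densities $\Phi_*$ is uniformly bounded on $C_c^\infty(\Omega)$ in every $C^k$ norm.

Put $\Omega_R=\delta_R\Omega$. The same coordinates give fixed $c_0,r_1>0$ and an open set $\Omega'$, with $\Omega_{c_0}\subset\Omega'\subset\Omega$, such that
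\begin{equation}\label{eq-proj}
\Phi|_{\Omega'}\text{ is the projection of a product of two balls onto }2r_1\B,\qquad\Phi(\Omega_{c_0})\subset r_1\B.
\end{equation}

\subsection{Nilpotent models}

Suppose that $a\in\VMO$. Every sequence $(x_n,t_n)$ with $t_n\to0$ has a subsequence along which the rescaled fields, the densities and the averages $a_{x_n,t_n}$ converge. We denote the limits by $\hX_\xi$, $h$ and $\fa$. The limiting map $\Phi$ has the properties just listed.

The identity $[\hX_\xi,\hX_{\xi'}]=\hX_{[\xi,\xi']}$ holds before taking the limit if $\xi,\xi'$ are homogeneous of total weight at most $N$. For larger total weight it holds up to $O(t_n)$, by \eqref{eq-brackets}. So the limit fields generate a local right action of $F$, with orbit map $\Phi(g)=0\cdot g$. Let $\hf=\{\xi:\hX_\xi(0)=0\}$ and $H=\exp\hf$. The fibres of $\Phi$ are locally the cosets $Hg$, and
\begin{equation}\label{eq-intertwine}
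Y_j(V\circ\Phi)=(\hX_jV)\circ\Phi .
\end{equation}
We call $(\fa,\hf)$ a \emph{model} of $P$. The spaces $H\backslash F$ are the tangent cones studied in \cite{Mo22}. A function or distribution $u$ on $F$ is \emph{$H$-invariant} if $u(hg)=u(g)$ for $h\in H$. By \eqref{eq-proj}, a smooth $H$-invariant $u$ equals $V\circ\Phi$ on $\Omega'$, for some smooth $V$ on $2r_1\B$.

\begin{lemma}\label{lem-models}
If $(\fa,\hf)$ is a model, so are $(\fa,\delta_R\hf)$ and $(\fa,\mathrm{Ad}(g)\hf)$, for $R>0$ and $g\in F$. The set $\Gamma_\fa=\{\ell:(\fa,\ell)\in\Gamma(P)\}$ is the union of the annihilators $\hf^\perp$ over all models $(\fa,\hf)$. It is closed and invariant under dilations and the coadjoint action.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-nsw}(i), $\hf$ is the limit in the Grassmannian of $\hf_n=\{\xi:X_{\delta_{t_n}\xi}(x_n)=0\}$. The functionals $\ell_n$ in Definition \ref{def-UR} are exactly the elements of $\hf_n^\perp$. This gives the description of $\Gamma_\fa$. A diagonal argument shows that $\Gamma(P)$ is closed.

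Replacing $t_n$ by $Rt_n$ changes $\hf$ to $\delta_{1/R}\hf$. Replacing $x_n$ by $\Psi_{x_n,t_n}(\Phi(g))$, with $g\in\Omega$, changes it to $\mathrm{Ad}(g^{-1})\hf$. Neither operation changes $\fa$, by doubling and $a\in\VMO$. Finally, $\Omega$ generates $F$.
\end{proof}

\subsection{Representations}

For $k\in v\N$, the column $(Y^\alpha)_{|\alpha|=k}$ is Rockland. Indeed, $\pi(Y_j)^{k/v_j}\eta=0$ implies $\pi(Y_j)\eta=0$ by skew-symmetry, and the $Y_j$ generate $\ff$.

For $f\in\Sc(F)$, put $\varrho(f)u(g)=\int_Ff(g')u(gg')\,dg'$. We use two known facts.
\begin{enumerate}[{\rm(R1)}]
\item If $\eta,\eta'\in\Hc_\ell^\infty$ and $\eta\neq0$, then $\eta'=\pi_\ell(f)\eta$ for some $f\in\Sc(F)$ \cite{Ho}.
\item If $\hf$ is a subalgebra and $\ell\in\hf^\perp$, there is a nonzero continuous $H$-invariant functional $\Lambda$ on $\Hc_\ell^\infty$. When $\pi_\ell$ is induced from a polarising subgroup $F_\ell$, it is integration over $(H\cap F_\ell)\backslash H$; see \cite{Fu}.
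\end{enumerate}
In the situation of (R2), put $u_\eta(g)=\Lambda(\pi_\ell(g)\eta)$. This function is smooth and $H$-invariant. It has polynomial growth, because $\mathrm{Ad}$ is polynomial. Moreover,
\begin{equation}\label{eq-coeff}
Y^\alpha u_\eta=u_{\pi_\ell(Y^\alpha)\eta},\qquad\varrho(f)u_\eta=u_{\pi_\ell(f)\eta}.
\end{equation}
By (R1), $u_\eta=0$ only if $\eta=0$.

\subsection{Graded Lie groups}\label{sec-groups}

Let $G$ be a graded group with a right-invariant Riemannian metric, and identify $\gf$ with the right-invariant vector fields. We take for $(X_j)$ a homogeneous basis of a complement of $[\gf,\gf]$, and for $N$ the highest degree in $\gf$. Then $\xi\mapsto X_\xi$ is a graded homomorphism onto $\gf$, so $\gf^*\subset\ff^*$.

The scale $(W^s_p)_{s\in\R}$ of \cite[Chapter 4]{FR} can be defined by any positive Rockland operator. It is stable under duality and complex interpolation, and $X^\alpha$ lowers the order by $|\alpha|$. For $k\in v\N$ it agrees with our definition. Indeed, if $D=(X^\alpha)_{|\alpha|=k}$, then $D^\dagger D$ is a positive Rockland operator. In the norms of \cite{FR}, this gives
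\[
\|u\|_{k,p}\leqslant C\|(1+D^\dagger D)u\|_{-k,p}\leqslant C(\|u\|_p+\|Du\|_p).
\]

\begin{lemma}\label{lem-groups}
Let $M=G$ and $a\in\VMO$. Then $P$ is uniformly Rockland if and only if $\sum_{|\alpha|=m}\fa_\alpha X^\alpha$ is Rockland for every $\fa$ in the essential range of $a$. The order of any Rockland operator on $G$ is a multiple of $v$.
\end{lemma}

\begin{proof}
In every model, $\hf$ is the kernel of $\ff\to\gf$, so $\hf^\perp=\gf^*$. The distance from $a_{x,t}$ to the essential range is at most $\omega_a(t)$. Conversely, each point of the essential range is a limit of averages over shrinking balls, by Lebesgue's differentiation theorem. This proves the first claim. For the second, use a nontrivial character that annihilates all generators but $X_j$. It annihilates every word of weight $m$ unless $v_j$ divides $m$.
\end{proof}

For scalar $C_b^\infty$ coefficients, this condition is equivalent to the uniform Rockland condition of \cite{LMSZ}, by \cite[Section 4.1]{LMSZ}.

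\section{Sobolev spaces on a manifold of bounded geometry}\label{sec-sob}

From now on $1<p<\infty$.

\subsection{Smoothing operators}

\begin{lemma}\label{lem-smooth}
Let $m\in v\N$. For small $t>0$ there are operators $T_t$ such that, for $u\in W^m_p$ and every word $\beta$,
\begin{equation}\label{eq-smooth}
\|u-T_tu\|_p\leqslant Ct^m\|u\|_{m,p},\qquad
\|X^\beta T_tu\|_p\leqslant C_\beta\big(1+t^{m-|\beta|-\frac12}\big)\|u\|_{m,p}.
\end{equation}
Moreover, for $|\beta|<m$ and $\epsilon>0$,
\begin{equation}\label{eq-interp}
\|X^\beta u\|_p\leqslant\epsilon\|u\|_{m,p}+C_\epsilon\|u\|_{-v,p}.
\end{equation}
\end{lemma}

\begin{proof}
Since the $Y_j$ generate $\ff$, some map
\[
s\mapsto\exp(s_1Y_{j_1})\cdots\exp(s_LY_{j_L})
\]
is a submersion on a closed box $I_1\times\dots\times I_L$. After a dilation, the box is as close to $0$ as we wish. Choose $\theta_l\in C_c^\infty(I_l)$ with integral $1$ and vanishing moments of orders $1,\dots,m$. Put
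\[
A_lu=\int\theta_l(s)\,u\circ e^{st^{v_{j_l}}X_{j_l}}\,ds,\qquad T_t=A_1\cdots A_L .
\]
The $A_l$ are uniformly bounded on $L_p$, because $\operatorname{div}X_j$ is bounded. Taylor's formula along the flow gives $\|u-A_lu\|_p\leqslant Ct^m\|X_{j_l}^{m/v_{j_l}}u\|_p$. The first estimate follows from $1-T_t=\sum_lA_1\cdots A_{l-1}(1-A_l)$.

In the chart $\Psi=\Psi_{x,t}$, consider the maps $s\mapsto e^{s_L\hX_{j_L}}\cdots e^{s_1\hX_{j_1}}z$, for $|z|\leqslant\frac34$. Any limit of such maps as $t\to0$ is the product map above followed by $g\mapsto z\cdot g$, and so is a submersion on the box. By compactness, they are uniform submersions for small $t$. Hence $T_t$ has, in these charts, a kernel that is bounded in every $C^k$. The same holds for $T_{t/2}$. Thus $w=(T_t-T_{t/2})u$ satisfies
\[
\|w\circ\Psi\|_{C^K(\frac12\B)}\leqslant C_K\|u\circ\Psi\|_{L_p(\B)}
\]
for every $K$.

On $\frac12\B$, the ordinary Sobolev norms satisfy $\|\cdot\|_k\leqslant C(\lambda^k\|\cdot\|_0+\lambda^{k-K}\|\cdot\|_K)$ for $\lambda\geqslant1$ and $K>k$. Take $k=|\beta|+1$, $\lambda^k=t^{-1/2}$ and $K=k+2km$. Summing $p$th powers over a cover of $M$ by sets $\Psi_{x,t}(\frac12\B)$, with the balls $B(x,t)$ of bounded overlap, we obtain
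\begin{equation}\label{eq-piece}
t^{|\beta|}\|X^\beta w\|_p\leqslant C\big(t^{-\frac12}\|w\|_p+t^m\|u\|_p\big)\leqslant Ct^{m-\frac12}\|u\|_{m,p}.
\end{equation}
Summing \eqref{eq-piece} over the dyadic scales between $t$ and a fixed scale gives the second estimate in \eqref{eq-smooth}. For $|\beta|<m$, summing over the scales below $t$ gives $\|X^\beta(u-T_tu)\|_p\leqslant Ct^{1/2}\|u\|_{m,p}$. The kernel bounds give $\|X^\beta T_tu\|_p\leqslant C_t\|u\|_{-v,p}$. This proves \eqref{eq-interp}.
\end{proof}

A \emph{relation} of degree $k\geqslant1$ is a row $S=(S_\alpha)_{|\alpha|=m}$ of noncommutative polynomials, homogeneous of weight $k$, such that $\sum_\alpha S_\alpha(Y)Y^\alpha=0$ in the enveloping algebra $\Uc(\ff)$. For $U=(U_\alpha)_{|\alpha|=m}$, write $S(X)U=\sum_\alpha S_\alpha(X)U_\alpha$.

We call a distribution \emph{$(t,l)$-dominated} by a function $e\geqslant0$ if it equals $\sum_{|\beta|\leqslant l}t^{|\beta|}X^\beta e_\beta$ with $|e_\beta|\leqslant e$. The next lemma says that the relations almost hold on $M$ at small scales.

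\begin{lemma}\label{lem-rel}
Let $m\in v\N$, $u\in W^m_p$ and $U=(X^\alpha u)_{|\alpha|=m}$. Let $S$ be a relation of degree $k$. For small $t$, the distribution $t^kS(X)U$ is $(t,m+k)$-dominated by a function $e$ with $\|e\|_p\leqslant C_St^{1/2}\|u\|_{m,p}$.
\end{lemma}

\begin{proof}
In the free associative algebra, $\sum S_\alpha Y^\alpha$ lies in the two-sided ideal generated by the brackets of weight greater than $N$. By \eqref{eq-brackets}, $S(X)U=Au$, where $A$ has $C_b^\infty$ coefficients and order at most $m+k-1$. By \eqref{eq-smooth}, $\|t^kAT_tu\|_p\leqslant Ct^{1/2}\|u\|_{m,p}$. Writing $A=\sum_{|\beta|<m+k}X^\beta c_\beta$, we also have
\[
t^kA(u-T_tu)=\sum_{|\beta|<m+k}t^{|\beta|}X^\beta\big(t^{k-|\beta|}c_\beta(u-T_tu)\big).
\]
Each function in parentheses has $L_p$ norm at most $Ct\|u\|_{m,p}$.
\end{proof}

\subsection{Cubes and partitions of unity}

We use Christ's dyadic cubes \cite{Ch} at small scales, where $\mu$ is doubling. These are nested partitions $\Dc_j$ of $M$ up to null sets, for $j\geqslant j_0$. Each $Q\in\Dc_j$ satisfies
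\[
B(x_Q,c\kappa^j)\subset Q\subset B(x_Q,\tau_j/2),\qquad\tau_j=C_1\kappa^j,
\]
where $\kappa\leqslant\frac12$ and $C_1\geqslant4$ are fixed. Cubes are labelled by their generation, and $Q'\subset Q$ means that $Q'$ is $Q$ or a descendant of $Q$. Put $B_Q=B(x_Q,\tau_j)$ and $a_Q=a_{x_Q,\tau_j}$. Then $Q'\subset Q$ implies $B_{Q'}\subset B_Q$.

Let $\Mc$ be the uncentred maximal operator over balls of small radius. It is bounded on $L_r$ for $r>1$. Put $\Mc_rf=(\Mc|f|^r)^{1/r}$.

Theorem \ref{thm-nsw} provides smooth partitions of unity $(\chi_{j,i})_i$, with $\chi_{j,i}\geqslant0$, supported in balls of radius $\kappa^j$ with bounded overlap. We can take them uniformly smooth in the charts of scale $\kappa^j$, with integrals comparable to the volumes of the balls. Set
\[
E_jf=\sum_i\chi_{j,i}\frac{\int f\chi_{j,i}\,d\mu}{\int\chi_{j,i}\,d\mu}.
\]
Each $E_j$ is symmetric, preserves constants and is a contraction on $L_p$. Also $E_j\to1$ strongly on $L_p$. Integration by parts gives
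\begin{equation}\label{eq-E}
\|E_jX^\alpha u\|_p\leqslant C_{j,\alpha}\|u\|_{-v,p}.
\end{equation}

\subsection{Localisation of $L_p$ norms}

For $0<\gamma\leqslant1$ and $B=B(x,t)$, define the weak oscillation
\[
\Theta_\gamma(f;B)=\Theta_\gamma(f;x,t)=\sup_\phi\Big|\fint_Bf\phi\,d\mu\Big|.
\]
The supremum is over the functions $\phi$ that vanish outside $B$ and satisfy
\[
\int\phi\,d\mu=0,\qquad|\phi|\leqslant1,\qquad|\phi(y)-\phi(y')|\leqslant(\rho(y,y')/t)^\gamma.
\]
For numbers $c_Q\geqslant0$, put $\Gc_J(c)=(\sum_{j\geqslant J}\sum_{Q\in\Dc_j}c_Q^21_Q)^{1/2}$. When $c_Q=\Theta_\gamma(f;B_Q)$, we denote this function by $\Gc_J^\gamma f$.

The following theorem adapts standard Littlewood--Paley arguments. Part (i) is a dyadic form of Wilson's estimate \cite{Wi}, and the proof of (ii) uses Coifman's device from \cite{DJS}.

\begin{theorem}\label{thm-loc}
The following hold with constants independent of $J\geqslant j_0$.
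\begin{enumerate}[{\rm(i)}]
\item $\|\Gc_J^\gamma f\|_p\leqslant C\|f\|_p$.
\item $\|f\|_p\leqslant C(\|\Gc_J^1f\|_p+\|E_Jf\|_p)$.
\item Let $a$ be bounded and $c_Q=\Theta_\gamma((a-a_Q)f;B_Q)$. Then
\[
\|\Gc_J(c)\|_p\leqslant C\omega_a(\tau_J)^\theta\|f\|_p,
\]
where $\theta\in(0,1)$ depends only on $p$, and $C$ may depend on $\|a\|_\infty$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-sharp}
Put $\Gc_{Q_0}=(\sum_{Q\subset Q_0}c_Q^21_Q)^{1/2}$ and $c^\sharp(x)=\sup\fint_{Q_0}\Gc_{Q_0}$, the supremum being over cubes $Q_0\ni x$ of generation at least $J$. Then $\|\Gc_J(c)\|_p\leqslant C\|c^\sharp\|_p$.
\end{lemma}

\begin{proof}
On $Q_0$, the strict ancestors of $Q_0$ contribute a constant $k^2$ to $\Gc_J(c)^2$. Hence $0\leqslant\Gc_J(c)-k\leqslant\Gc_{Q_0}$ there. So $2c^\sharp$ bounds the dyadic sharp function of $\Gc_J(c)$, and $c^\sharp$ bounds its averages on the cubes of $\Dc_J$. Apply the dyadic Fefferman--Stein inequality on each cube of $\Dc_J$.
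\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loc}]
(i) Choose an admissible $\phi_Q$ for each $B_Q$, and put $e_Q=\mu(Q)^{-1/2}\phi_Q$. For $Q\in\Dc_j$ and $Q'\in\Dc_{j'}$ with $j'\geqslant j$, cancellation gives
\[
|\langle e_Q,e_{Q'}\rangle|\leqslant C\kappa^{\gamma(j'-j)}\big(\mu(Q')/\mu(Q)\big)^{1/2}.
\]
The product vanishes unless $B_Q$ meets $B_{Q'}$. Schur's test with weights $\mu(Q)^{1/2}$ bounds the Gram matrix, so $\sum_Q|\langle f,e_Q\rangle|^2\leqslant C\|f\|_2^2$. This is (i) for $p=2$. Applying it to $f1_{B_{Q_0}}$ gives $c^\sharp\leqslant C\Mc_2f$. Lemma \ref{lem-sharp} then gives (i) for $p>2$.

For $p<2$ it suffices to prove weak type $(1,1)$. Make the Calder\'on--Zygmund decomposition along the maximal cubes $Q'$ with $\fint_{Q'}|f|>\lambda$. Discard the doubled balls $2B_{Q'}$, whose total measure is at most $C\|f\|_1/\lambda$. If $Q'\in\Dc_J$, then $\Gc_J^\gamma(f1_{Q'})$ vanishes off $2B_{Q'}$. If $Q'\in\Dc_{j'}$ with $j'>J$, let $b=(f-\fint_{Q'}f)1_{Q'}$. Off $2B_{Q'}$, only the generations $j<j'$ contribute to $\Gc_J^\gamma b$. Each contributes boundedly many cubes, and for these
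\[
\mu(Q)\Theta_\gamma(b;B_Q)\leqslant C\kappa^{\gamma(j'-j)}\|b\|_1.
\]
So the integral of $\Gc_J^\gamma b$ off $2B_{Q'}$ is at most $C\|b\|_1$. The remaining part of $f$ is bounded by $C\lambda$, and the $L_2$ estimate applies to it.

(ii) Let $\Delta_j=E_{j+1}-E_j$. For $y\in Q\in\Dc_j$, the kernel $\Delta_j(y,\cdot)$ is $C/\mu(B_Q)$ times an admissible function for $B_Q$ with $\gamma=1$. Thus $(\sum_{j\geqslant J}|\Delta_jf|^2)^{1/2}\leqslant C\Gc_J^1f$. Cancellation and Schur's test give $\|\Delta_j\Delta_k\|_{2\to2}\leqslant C\kappa^{|j-k|}$.

Fix $J'>J$. Put $A_l=\sum_j\Delta_{j+l}\Delta_j$, where $j$ and $j+l$ range over $[J,J')$. The Cauchy--Schwarz inequality and (i) in $L_{p'}$ give
\[
\|A_lf\|_p\leqslant C\|\Gc_J^1f\|_p\leqslant C\|f\|_p .
\]
The Cotlar--Stein lemma gives $\|A_l\|_{2\to2}\leqslant C\sum_{n\in\Z}\min(\kappa^{|n|/2},\kappa^{|l|})\leqslant C\kappa^{|l|/2}$. By interpolation, $\|A_l\|_{p\to p}$ decays geometrically in $|l|$. Since $\sum_lA_l=(E_{J'}-E_J)^2$, letting $J'\to\infty$ yields
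\[
\|(1-E_J)^2f\|_p\leqslant C\|\Gc_J^1f\|_p+\tfrac12\|f\|_p.
\]
Now use $f=(1-E_J)^2f+(2-E_J)E_Jf$.

(iii) Fix $Q_0$, and put $a'=(a-a_{Q_0})1_{B_{Q_0}}$ and $f'=f1_{B_{Q_0}}$. For $x\in Q\subset Q_0$ we have $|a_Q-a_{Q_0}|\leqslant\Mc a'(x)$. Hence
\[
\Gc_{Q_0}\leqslant\Gc_J^\gamma(a'f')+\Mc a'\cdot\Gc_J^\gamma f'.
\]
Since $a$ is bounded, $\fint_{B_{Q_0}}|a'|^s\leqslant C_s\omega_a(\tau_J)$ for every $s\geqslant1$. Choose $1<r_2<r<p$. Use (i) in $L_{r_2}$ for the first term and in $L_r$ for the second. H\"older's inequality then gives $c^\sharp\leqslant C\omega_a(\tau_J)^\theta\Mc_rf$. Lemma \ref{lem-sharp} completes the proof.
\end{proof}

\section{Differential operators and elliptic regularity}\label{sec-ops}

\subsection{Forward and backward estimates}

As in \cite{LMSZ}, we need estimates both from $W^m_p$ to $L_p$ and from $L_p$ to $W^{-m}_p$. We prove them together. In this subsection $m,m'$ are nonnegative multiples of $v$, not both zero, and
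\begin{equation}\label{eq-two}
P=\sum_{|\beta|\leqslant m',\ |\alpha|\leqslant m}X^\beta a_{\beta\alpha}X^\alpha
\end{equation}
has bounded matrix coefficients. Its leading coefficients $a$ are those with $|\beta|=m'$ and $|\alpha|=m$. Definition \ref{def-UR} applies with $P_\fa=\sum Y^\beta\fa_{\beta\alpha}Y^\alpha$. For $U=(U_\alpha)_{|\alpha|=m}$, write $(aU)_\beta=\sum_\alpha a_{\beta\alpha}U_\alpha$.

\begin{theorem}\label{thm-two}
Let \eqref{eq-two} be uniformly Rockland, with $a\in\VMO$. Then
\[
\|u\|_{m,p}\leqslant C\big(\|Pu\|_{-m',p}+\|u\|_{-v,p}\big),\qquad u\in W^m_p.
\]
\end{theorem}

Fix $\gamma=1/(2N)$. Fix also relations $S^1,S^2,\dots$, of degrees $k_i$, that span the relations of each degree. If $m=0$, take all $S^i=0$ instead. The main step is an inequality on a single ball.

\begin{lemma}\label{lem-ball}
Let $P$ be as in Theorem \ref{thm-two}, and let $\epsilon>0$. Every sufficiently large integer $K$ has the following property. Let $x\in M$ and $t\leqslant K^{-2}$. Let $U$, $w$ and $e\geqslant0$ be locally integrable, and suppose that
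\begin{enumerate}[{\rm(a)}]
\item $t^{m'}\sum_{|\beta|=m'}X^\beta(a_{x,t}U-w)_\beta$ is $(t,m')$-dominated by $e$;
\item $t^{k_i}S^i(X)U$ is $(t,m+k_i)$-dominated by $e$, for each $i\leqslant K$.
\end{enumerate}
Then
\begin{multline*}
\Theta_1(U;x,t)\leqslant\epsilon\sup_{1\leqslant R\leqslant K}R^{-\frac12}\Theta_\gamma(U;x,Rt)\\
+K\sup_{1\leqslant R\leqslant K}\Big(\Theta_\gamma(w;x,Rt)+\fint_{B(x,Rt)}e\,d\mu\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(x_n,t_n,U_n,w_n,e_n)$ with $K=K_n\to\infty$. Normalise them so that $\Theta_1(U_n;x_n,t_n)=1$. For $1\leqslant R\leqslant K_n$ we then have
\begin{equation}\label{eq-norm}
\Theta_\gamma(U_n;x_n,Rt_n)\leqslant\frac{R^{1/2}}\epsilon,\qquad
\Theta_\gamma(w_n;x_n,Rt_n)+\fint_{B(x_n,Rt_n)}e_n\leqslant\frac1{K_n}.
\end{equation}

\emph{Step 1: limits in the charts.} For $R\in\N$, let $\Psi_n^R=\Psi_{x_n,Rt_n}$, with associated density $h_n^R$ and map $\Phi_n^R$. Pass to a diagonal subsequence along which all the geometric data and $a_{x_n,t_n}$ converge. Let $(\fa,\hf)$ be the model for $R=1$. The model for general $R$ is $(\fa,\delta_{1/R}\hf)$. Denote its fields and orbit map by $\hX^R$ and $\Phi^R$.

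Put $V_n^R=U_n\circ\Psi_n^R$. Let $\phi\in C^\gamma$ be supported in $\frac12\B$, with $\int\phi\,dz=0$. By \eqref{eq-dist}, the function $(\phi/h_n^R)\circ(\Psi_n^R)^{-1}$ is $C\|\phi\|_{C^\gamma}$ times an admissible function for $B(x_n,Rt_n)$. So, for large $n$,
\begin{equation}\label{eq-dual}
\Big|\int V_n^R\phi\,dz\Big|\leqslant C\epsilon^{-1}R^{1/2}\|\phi\|_{C^\gamma}.
\end{equation}
After a further extraction, each sequence $V_n^R$ converges in $\Dc'(\frac12\B)$, modulo constants, to some $V^R$. In the same way, $w_n\circ\Psi_n^R\to0$ modulo constants. Also $e_n\circ\Psi_n^R\to0$ in $L_1(\B)$.

Words of positive weight annihilate constants. We may therefore pass to the limit in (a) and (b). We find that $\sum_\beta(\hX^R)^\beta(\fa V^R)_\beta$ is constant, and that $S^i(\hX^R)V^R=0$ for all $i$.

\emph{Step 2: the limit on $F$.} On $\Omega_R$ we have
\[
V_n^R\circ\Phi_n^R\circ\delta_{1/R}(\exp\xi)=U_n\big(e^{X_{\delta_{t_n}\xi}}x_n\big),
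\]
and the right side does not depend on $R$. For $\phi\in C_c^\infty(\Omega)$, the densities $(\Phi_n^R)_*\phi$ converge to $\Phi^R_*\phi$ in $C_c^\infty(\frac12\B)$. Hence there is a distribution $U$ on $F$ that equals $V^R\circ\Phi^R\circ\delta_{1/R}$, up to a constant, on each $\Omega_R$. It is $H$-invariant. By \eqref{eq-intertwine} and homogeneity, $\sum_\beta Y^\beta(\fa U)_\beta$ is constant and $S(Y)U=0$ for every relation $S$. By \eqref{eq-dual},
\begin{equation}\label{eq-growth}
|\langle U\circ\delta_R,\phi\rangle|\leqslant C\epsilon^{-1}R^{1/2}\|\phi\|_{C^1},\qquad R\in\N,\quad\phi\in C_c^\infty(\Omega),\quad\int\phi=0.
\end{equation}
In particular, $U$ is tempered. By Lemma \ref{lem-models} and Theorem \ref{thm-liou}, $U$ is a polynomial. If it were not constant, the left side of \eqref{eq-growth} would grow at least linearly in $R$ for some $\phi$. So $U$ is constant. By \eqref{eq-proj}, each $V^R$ is constant on $2r_1\B$.

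\emph{Step 3: the contradiction.} Choose functions $\phi_n$, admissible for $B(x_n,t_n)$ with exponent $1$, such that $|\fint_{B(x_n,t_n)}U_n\phi_n|\geqslant\frac12$. By \eqref{eq-dist}, we can fix $R$ so that $B(x_n,t_n)\subset\Psi_n^R(r_1\B)$ for all large $n$. Changing variables gives $|\int V_n^R\psi_n\,dz|\geqslant\frac12$. Here the $\psi_n$ have integral zero, vanish outside $r_1\B$, and are bounded in $C^{1/N}$ by \eqref{eq-dist} and doubling.

Mollifying at scale $\sigma$ changes $\psi_n$ by $O(\sigma^{1/N-\gamma})$ in $C^\gamma$. By \eqref{eq-dual}, a small fixed $\sigma$ changes the integral by at most $\frac14$. The mollified functions have integral zero and form a precompact subset of $C_c^\infty(2r_1\B)$. Their integrals against $V_n^R$ therefore tend to zero, by Step 2. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
Let $U=(X^\alpha u)_{|\alpha|=m}$. Choose a nearly optimal representation of $Pu$ in $W^{-m'}_p$, and combine it with the lower order terms of $P$. This gives
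\begin{equation}\label{eq-eqn}
\sum_{|\beta|=m'}X^\beta(aU-f)_\beta=\sum_{|\beta|<m'}X^\beta f'_\beta,
\end{equation}
where
\[
\|f\|_p\leqslant C\Big(\|Pu\|_{-m',p}+\sum_{|\alpha|<m}\|X^\alpha u\|_p\Big),\qquad\|f'_\beta\|_p\leqslant C\|u\|_{m,p}.
\]
Given $\epsilon$, take $K$ from Lemma \ref{lem-ball}. Let $J$ be large in terms of $K$. For $Q\in\Dc_j$ with $j\geqslant J$, we apply the lemma with $(x,t)=(x_Q,\tau_j)$ and $w=f-(a-a_Q)U$. Note that $a_QU-w=aU-f$. By \eqref{eq-eqn} and Lemma \ref{lem-rel}, conditions (a) and (b) hold with a function $e=e_j$, the same for all $Q\in\Dc_j$, that satisfies
\[
\|e_j\|_p\leqslant C_K\tau_j^{1/2}\|u\|_{m,p}.
\]

For $1\leqslant R\leqslant K$, let $k$ be the least integer with $\kappa^{-k}\geqslant2R$, and let $k_*$ be its value for $R=K$. Let $Q^k$ be the $k$th ancestor of $Q$. Then $B(x_Q,R\tau_j)\subset B_{Q^k}$, and the radii are comparable independently of $K$. Put $\omega=\omega_a(\tau_{J-k_*})$, so that $|a_Q-a_{Q^k}|\leqslant C_K\omega$. For $y\in Q$, the lemma gives
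\begin{multline*}
\Theta_1(U;B_Q)\leqslant\sum_{k=1}^{k_*}\big(C\epsilon\kappa^{k/2}+C_K\omega\big)\Theta_\gamma(U;B_{Q^k})\\
+C_K\sum_{k=1}^{k_*}\Big(\Theta_\gamma(f;B_{Q^k})+\Theta_\gamma\big((a-a_{Q^k})U;B_{Q^k}\big)\Big)+K\Mc e_j(y).
\end{multline*}
Take the $\ell_2$ norm over the cubes $Q\ni y$, and then the $L_p$ norm in $y$. Theorem \ref{thm-loc} and \eqref{eq-E} yield
\[
\|U\|_p\leqslant C\epsilon\|U\|_p+C_K\|f\|_p+C_K\big(\omega^\theta+\tau_J^{1/2}\big)\|u\|_{m,p}+C_J\|u\|_{-v,p}.
\]
Here $C$ is independent of $\epsilon$, $K$ and $J$, and $C_K$ is independent of $J$. Add $\sum_{|\alpha|<m}\|X^\alpha u\|_p$ to both sides. Choose first $\epsilon$ and then $J$ so that the first and third terms on the right can be absorbed. Finally, absorb the derivatives of order less than $m$ by \eqref{eq-interp}.
\end{proof}

\subsection{Necessity of the uniform Rockland condition}

We return to operators of the form \eqref{eq-P}, with $a\in\VMO$. Write $D=(Y^\alpha)_{|\alpha|=m}$.

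\begin{lemma}\label{lem-cacc}
Assume \eqref{eq-main}. Let $(\fa,\hf)$ be a model, and let $u$ be a smooth $H$-invariant solution of $P_\fa u=0$ on $F$. Then
\[
\|Du\|_{L_p(\Omega_{c_0R})}\leqslant CR^{-1}\sum_{|\beta|<m}\|Y^\beta u\|_{L_p(\Omega_R)},\qquad R\geqslant1.
\]
\end{lemma}

\begin{proof}
Let $\Psi_n$ be the charts defining the model. For $\phi\in C_c^\infty(\B)$, apply \eqref{eq-main} to $t_n^m\phi\circ\Psi_n^{-1}$ and divide by $\mu(B(x_n,t_n))^{1/p}$. Since $a$ is bounded and in $\VMO$, we have $a\circ\Psi_n\to\fa$ in $L_p(\B)$. In the limit,
\[
\sum_{|\alpha|=m}\|\hX^\alpha\phi\|_p\leqslant C\Big\|\sum_{|\alpha|=m}\fa_\alpha\hX^\alpha\phi\Big\|_p,
\]
with $C$ independent of the model. Write $u=V\circ\Phi$ on $\Omega'$. Take $\phi=\chi V$, where $\chi\in C_c^\infty(2r_1\B)$ equals $1$ on $r_1\B$. The Leibniz rule, \eqref{eq-proj} and \eqref{eq-intertwine} give the claim for $R=1$. For general $R$, apply this case to $u\circ\delta_R$ and the model $(\fa,\delta_{1/R}\hf)$.
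\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Theorem \ref{thm-two} with $m'=0$ shows that (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii), and suppose that $\pi_\ell(P_\fa)\eta=0$ with $(\fa,\ell)\in\Gamma(P)$, $\ell\neq0$ and $\eta\neq0$. Choose a model $(\fa,\hf)$ with $\ell\in\hf^\perp$. Define $u=u_\eta$ componentwise, as in \eqref{eq-coeff}. Then $P_\fa u=0$. Since $D$ is Rockland, $Du$ has a nonzero scalar component $w$. By (R1) and \eqref{eq-coeff}, each component of each $Y^\beta u$ equals $\varrho(f)w$ for some $f\in\Sc(F)$.

We have $\Omega_R\Omega_R\subset\Omega_{CR}$, and $w$ has polynomial growth. Splitting $f$ into its parts on and off $\Omega_R$ gives
\[
\|\varrho(f)w\|_{L_p(\Omega_R)}\leqslant\|f\|_1\|w\|_{L_p(\Omega_{CR})}+O(R^{-\infty}).
\]
By Lemma \ref{lem-cacc}, the function $\psi(R)=\|Du\|_{L_p(\Omega_R)}$ satisfies
\[
\psi(c_0R)\leqslant CR^{-1}\psi(CR)+O(R^{-\infty}).
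\]
Thus any bound $\psi(R)=O(R^L)$ improves to $O(R^{L-1})$. Such a bound holds for some $L$, so $\psi(R)\to0$. Since $\psi$ is nondecreasing, $Du=0$, which is a contradiction.
\end{proof}

\subsection{Elliptic regularity and self-adjointness}

\begin{lemma}\label{lem-symsymb}
If $P$ is symmetric on $C_c^\infty$, then $\pi_\ell(P_\fa^\dagger)=\pi_\ell(P_\fa)$ for all $(\fa,\ell)\in\Gamma(P)$.
\end{lemma}

\begin{proof}
Rescale the identity $\langle Pu,u'\rangle=\langle u,Pu'\rangle$ as in Lemma \ref{lem-cacc}. In every model, $\sum\fa_\alpha\hX^\alpha$ is then symmetric with respect to $h\,dz$. The fields $\hX_j$ are divergence free for this measure, because $t_n^{v_j}\operatorname{div}X_j\to0$. So the polynomial $A=P_\fa-P_\fa^\dagger$ satisfies $A(\hX)=0$. By \eqref{eq-intertwine}, $Au=0$ on $\Omega_{c_0}$ for every smooth $H$-invariant $u$. Applying this to the dilated models gives $Au=0$ on $F$. Taking $u=u_\eta$ with $\ell\in\hf^\perp$, we conclude that $\pi_\ell(A)\eta=0$.
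\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sym}]
We add a variable, following Agmon \cite{Ag}. Equip $M\times\R$ with the additional field $\partial_y$ of weight $1$, and consider
\[
P\pm i(-i\partial_y)^m,\qquad P^\dagger\pm i(-i\partial_y)^m.
\]
They have the form \eqref{eq-two}, with orders $(m,0)$ and $(0,m)$ respectively. The new balls are comparable to products of balls. So the leading coefficients remain in $\VMO$ and have the same limiting averages.

Since $\partial_y$ commutes with the $X_j$, the functionals in Definition \ref{def-UR} factor through $\ff\oplus\R$. By Lemma \ref{lem-symsymb}, the operators to be tested are in both cases $\pi_\ell(P_\fa)\pm i\sigma^m$, with $(\fa,\ell)\in\Gamma(P)$, $\sigma\in\R$ and $(\ell,\sigma)\neq0$. These are injective, by symmetry if $\sigma\neq0$ and by hypothesis if $\sigma=0$. Hence Theorem \ref{thm-two} applies.

Fix $0\neq\chi\in C_c^\infty(\R)$. For $\lambda\geqslant1$, put $\chi_\lambda=e^{i\lambda y}\chi$ and $r_\lambda=((-i\partial_y)^m-\lambda^m)\chi_\lambda$. Then
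\[
\|r_\lambda\|_p=O(\lambda^{m-1}),\qquad\|r_\lambda\|_{W^{-m}_p(\R)}+\|\chi_\lambda\|_{W^{-1}_p(\R)}=O(\lambda^{-1}).
\]
Apply Theorem \ref{thm-two} to $u\otimes\chi_\lambda$, and absorb the error terms for large $\lambda$. With $c=\pm\lambda^m$, we get
\begin{align}
\|u\|_{m,p}+|c|\,\|u\|_p&\leqslant C\|(P+ic)u\|_p,&&u\in W^m_p,\label{eq-fw}\\
\|u\|_p&\leqslant C\|(P^\dagger+ic)u\|_{-m,p},&&u\in L_p.\label{eq-bw}
\end{align}
By \eqref{eq-fw}, $P+ic$ is injective with closed range. The annihilator of its range is the kernel of $P^\dagger-ic$ in $L_{p'}$, which is zero by \eqref{eq-bw} for $p'$. This proves (i).

For (ii), solve $(P+ic)u'=(P^\dagger+ic)u$ with $u'\in W^m_p$. By symmetry and density, $Pu'=P^\dagger u'$. So \eqref{eq-bw} gives $u=u'$. Finally, $P$ is symmetric on $W^m_2$ and both $P\pm ic$ are onto $L_2$. This proves (iii).
\end{proof}

\subsection{General elliptic estimates}

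The next lemma uses powers of the operator, as is done in \cite{LMSZ}.

\begin{lemma}\label{lem-powers}
Let $L$ be symmetric and uniformly Rockland, of order $l$, with $C_b^\infty$ coefficients. For real $c$ with $|c|$ large, $L+ic:W^{s+l}_p\to W^s_p$ is invertible for all $s\in l\Z$. On a graded group this holds for all real $s$. For each $s$, the inverses are bounded uniformly in $c$.
\end{lemma}

\begin{proof}
For $C_b^\infty$ coefficients, the frozen principal part of a product is the product of the frozen principal parts. So each $L^k$ is symmetric and uniformly Rockland. Regard $L$ as a closed operator on $L_p$ with domain $W^l_p$. By Theorem \ref{thm-sym}(ii) applied to $L^k$, the domain of its $k$th power is $W^{kl}_p$. Hence, for a fixed large $c_1$, the map $(L+ic_1)^k:W^{kl}_p\to L_p$ is an isomorphism. It commutes with $(L+ic)^{-1}$, so Theorem \ref{thm-sym}(i) gives the claim for $s=kl\geqslant0$. Duality gives it for $s=kl<0$. The inverses agree on common domains by injectivity. On a group we may therefore interpolate.
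\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-scale}]
Part (ii) is Lemma \ref{lem-powers} with $L=P$.

For (i), let $L=P^\dagger P$. It is uniformly Rockland, since $\pi_\ell(P_\fa^\dagger P_\fa)$ and $\pi_\ell(P_\fa)$ have the same kernel. Fix a large $c$. We claim that $(L+ic)^{-1}:W^s_p\to W^{s+2m}_p$ is bounded for all admissible $s$. By Lemma \ref{lem-powers}, only $s=km$ with $k$ odd remains. For odd $k\geqslant-1$ we have
\[
\|u\|_{(k+2)m,p}\leqslant C\big(\|(L+ic)u\|_{km,p}+\|u\|_p\big).
\]
For $k=-1$, this is Theorem \ref{thm-two} with $m'=m$. For $k\geqslant1$, it is Theorem \ref{thm-main} for the uniformly Rockland column $(X^\beta(L+ic))_{|\beta|=km}$. Apply the estimate to $u=(L+ic)^{-1}f$ with $f\in C_c^\infty$. By Lemma \ref{lem-powers}, this $u$ lies in all the Sobolev spaces, and $\|u\|_p\leqslant C\|f\|_{-2m,p}$. The claim follows by density for $k\geqslant-1$, and by duality for $k<-1$.

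Now let $u$ be as in (i). The identity $u=(L+ic)^{-1}(P^\dagger Pu+icu)$ places $u$ in the space of order $\min(s+m,\sigma+2m)$, with the corresponding bound. Finitely many iterations complete the proof.
\end{proof}

\subsection{Optimality of the coefficient class}

Let $G$ be a graded group with $\dim G\geqslant2$. Choose a nonzero homogeneous central element $Z\in\gf$, of degree $d$. Put $m=2vd$ and
\[
\Rc=\sum_j(-1)^{m/(2v_j)}X_j^{m/v_j},\qquad T=Z^{2v}\Rc^{-1}.
\]
The operator $\Rc$ is positive and Rockland. By \cite[Section 3.2 and Chapter 4]{FR}, $T$ is bounded on $L_r$ for $1<r<\infty$, and $T\Rc=Z^{2v}$ on $W^m_r$. Its kernel is $k(xy^{-1})$, where $k$ is real, smooth off the identity, and homogeneous of degree minus the homogeneous dimension. Since $Z^{2v}$ is central and symmetric, $T$ is self-adjoint on $L_2$.

The function $k$ does not vanish identically off the identity. Otherwise $T$ would be a scalar, and $Z^{2v}$ a nonzero multiple of $\Rc$. This is impossible: since $\dim\gf/[\gf,\gf]\geqslant2$, some nontrivial character annihilates $Z$.

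\begin{lemma}\label{lem-eig}
Let $b\in L_\infty\setminus\VMO$ be real. Let $A=i[b,T]$ and $1<r<p$. There is $\lambda\in\C\setminus\{0\}$ such that, for every $\epsilon>0$, some sequence $(f_n)$ satisfies
\[
\limsup\|f_n\|_p=1,\qquad\limsup\|(A-\lambda)f_n\|_p\leqslant\epsilon,\qquad\|f_n\|_r\to0.
\]
\end{lemma}

\begin{proof}
We begin with the median method; see \cite{LOR}. Choose balls $B_n$, with radii tending to zero, on which the mean oscillation of $b$ is bounded below. By the homogeneity and continuity of $k$, there are balls $B_n'$ of the same radii, at positive distance from $B_n$, with the following property. On $B_n\times B_n'$, the kernel $k(xy^{-1})$ has constant sign and modulus at least $c/\mu(B_n)$.

Let $\beta_n$ be a median of $b$ on $B_n'$. For one of the two signs, $\int_{B_n}(b-\beta_n)_\pm\geqslant c\mu(B_n)$. We treat the positive sign, the other being symmetric. Put
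\[
I_n=\{x\in B_n:b(x)>\beta_n\},\qquad I_n'=\{y\in B_n':b(y)\leqslant\beta_n\},
\]
and $\phi_n=1_{I_n'}$. Since $\mu(I_n')\geqslant\frac12\mu(B_n)$,
\[
|\langle A\phi_n,1_{I_n}\rangle|=\int_{I_n}\int_{I_n'}(b(x)-b(y))\,|k(xy^{-1})|\,dy\,dx\geqslant c\mu(B_n).
\]
Thus $\|A\phi_n\|_2\geqslant c_2\|\phi_n\|_2$ with $c_2>0$. As $A$ is self-adjoint, Jensen's inequality gives, for every $j\in\N$,
\[
c_2^{2j}\|\phi_n\|_2^2\leqslant\langle A^{2j}\phi_n,\phi_n\rangle\leqslant\|A^{2j}\phi_n\|_p\|\phi_n\|_{p'}.
\]
Since $\phi_n$ is an indicator function, this says that $\|A^{2j}\phi_n\|_p\geqslant c_2^{2j}\|\phi_n\|_p$.

Let $\mathcal X$ be the closure, in $\ell_\infty(L_p)/c_0(L_p)$, of the classes of the sequences that tend to zero in $L_r$. The operator $A$ acts boundedly on $\mathcal X$. The sequence $\phi_n/\|\phi_n\|_p$ defines a unit vector of $\mathcal X$, because $\mu(I_n')\to0$. So the spectral radius of $A$ on $\mathcal X$ is at least $c_2$. A spectral point $\lambda$ of maximal modulus is an approximate eigenvalue, and the claim follows.
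\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Theorem \ref{thm-main} and Lemma \ref{lem-groups} show that (i) implies (ii).

Suppose that $b\notin\VMO$. By Sobolev embedding \cite[Chapter 4]{FR}, we can choose $r\in(1,p)$ so that $(1+\Rc)^{-1}:L_r\to L_p$ is bounded. With $\lambda$ from Lemma \ref{lem-eig}, define
\[
(P_0+zP_1)\binom uw=\binom{\Rc(w-zu)}{\lambda\Rc u+iZ^{2v}(w-zu)},\qquad z\in\C.
\]
This system is Rockland for every $z$. Indeed, in a nontrivial irreducible representation, the first row forces $w=zu$, and the second then forces $u=0$.

Take $(f_n)$ from the lemma. Put $u_n=(1+\Rc)^{-1}f_n$ and $w_n=(1+\Rc)^{-1}(bf_n)$. These belong to $W^m_p$ and tend to zero in $L_p$. Hence $\Rc u_n=f_n+o(1)$ and $\Rc w_n=bf_n+o(1)$ in $L_p$. It follows that
\[
(P_0+bP_1)\binom{u_n}{w_n}=\binom{\Rc w_n-b\Rc u_n}{\lambda\Rc u_n+iT\Rc w_n-ibT\Rc u_n}=\binom0{(\lambda-A)f_n}+o(1).
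\]
If \eqref{eq-main} held, we would get $1=\limsup\|\Rc u_n\|_p\leqslant C\epsilon$ for every $\epsilon>0$. So (ii) fails.
\end{proof}

\subsection{Example}

Outside the group setting, a uniform bound on the pointwise cones does not imply the global estimate.

\begin{example}\label{ex}
On $M=\R\times(\R/2\pi\Z)$, take the fields
\[
X_1=\partial_x,\qquad X_2=\sin x\,\partial_y,\qquad X_3=(1+x^2)^{-1}\partial_y,
\]
all of weight $1$. Since $[X_1,X_2]=\cos x\,\partial_y$, condition \eqref{eq-horm} holds with $N=2$. Let
\[
P=-X_1^2-X_2^2-X_3^2+i[X_1,X_2].
\]
Then $\pi_\ell(P_\fa)=\pi_\ell(-\sum_jY_j^2)$ on the Helffer--Nourrigat cone at every point. However, \eqref{eq-main} fails for every $p$.
\end{example}

\begin{proof}
The fields $X_1,X_3$ span every tangent space. So if $x_n$ and $\ell_n$ converge, then $t_n\zeta_n$ is bounded, and the limit $\ell$ vanishes on brackets. This proves the first claim.

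The function $e^{n(\cos x-1)+iny}$ is annihilated by $P+X_3^2$. Let $u_n$ be its product with $\chi(x-2\pi n)$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. The error caused by the cutoff is exponentially small, and $|X_3^2u_n|\leqslant C|u_n|$. Hence $\|Pu_n\|_p\leqslant C\|u_n\|_p$. On the other hand, $\|[X_1,X_2]u_n\|_p\geqslant n\cos(1)\|u_n\|_p$.
\end{proof}

\appendix

\section{A Liouville theorem on the models}\label{sec-app}

\subsection{Statement}

Let $m,m'$ and $P_\fa=\sum Y^\beta\fa_{\beta\alpha}Y^\alpha$ be as in \eqref{eq-two}.

\begin{theorem}\label{thm-liou}
Let $\Gamma\subset\ff^*$ be closed and invariant under dilations and the coadjoint action. Suppose that $\pi_\ell(P_\fa)$ is injective on smooth vectors for all $\ell\in\Gamma\setminus\{0\}$. Let $\hf$ be a subalgebra with $\hf^\perp\subset\Gamma$. Let $U=(U_\alpha)_{|\alpha|=m}$ be an $H$-invariant tempered distribution on $F$ such that $\sum_\beta Y^\beta(\fa U)_\beta$ is constant and $S(Y)U=0$ for every relation $S$. Then $U$ is a polynomial.
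\end{theorem}

\subsection{Preliminaries on homogeneous kernels}

Let $\Sc_0$ be the space of Schwartz functions on $F$ all of whose moments vanish. Its annihilator in $\Sc'$ consists of the polynomials. For $\ell\neq0$, the ranges of the operators $\pi_\ell(f)$, $f\in\Sc_0$, span a dense subspace. Indeed, a bounded polynomial matrix coefficient is constant.

A \emph{regular kernel} of order $s$ is a tempered distribution, smooth off the identity, that is homogeneous of degree $-s-\sum_kd_k$ modulo polynomials. Elements of $\Uc(\ff)$ of weight $s$ are examples. By \cite{CGGP}, regular kernels modulo polynomials form a graded convolution algebra, with invertible elements of every order. This algebra acts on $\Sc_0$ from both sides. It also acts on $\Hc_\ell^\infty$ for $\ell\neq0$, compatibly with convolution. We use three further published results.

\begin{enumerate}[{\rm(K1)}]
\item A matrix of regular kernels of a common order has a left inverse in this algebra if it is injective on smooth vectors in every nontrivial irreducible representation. See \cite[Theorem 6.2]{CGGP}, and \cite[Section 3]{DH} for matrices.
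\item For $\Gamma$ as in Theorem \ref{thm-liou}, there is a regular kernel $K$ such that $\pi_\ell(K)=0$ for $\ell\in\Gamma\setminus\{0\}$, while $\pi_\ell(K)$ is injective on $\Hc_\ell^\infty$ for $\ell\notin\Gamma$ \cite{He}.
\item The representation of $F$ on $L_2(H\backslash F)$ is a direct integral of representations $\pi_\ell$ with $\ell\in\hf^\perp$ \cite{CGG}.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm-liou}}

\begin{lemma}\label{lem-primitive}
Let $U$ be tempered, with $S(Y)U=0$ for every relation $S$. Then there is a tempered $u$ such that $Y^\alpha u-U_\alpha$ is constant for all $|\alpha|=m$.
\end{lemma}

\begin{proof}
We may assume that $m>0$ and that the $U_\alpha$ are scalar. Let $\Jc$ be the graded left ideal of $\Uc(\ff)$ generated by the elements $Y_jY^\alpha$ with $|\alpha|=m$.

We first show that $\Jc$ has finite codimension, by an argument familiar from integrable modules \cite[Chapter 3]{Kac}. The ideal contains a power of each $Y_j$, and $\operatorname{ad}Y_j$ is locally nilpotent on $\Uc(\ff)$. So $Y_j$ acts locally nilpotently on $\Uc(\ff)/\Jc$. If $\xi\in\ff$ acts locally nilpotently, so does $e^{s\operatorname{ad}Y_j}\xi$, which acts as $e^{sY_j}\xi e^{-sY_j}$. The span of such $\xi$ therefore contains the $Y_j$ and is stable under each $\operatorname{ad}Y_j$. Hence $\ff$ has a basis of locally nilpotent elements. The Poincar\'e--Birkhoff--Witt theorem shows that the cyclic module $\Uc(\ff)/\Jc$ is finite dimensional.

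By hypothesis, the formula
\[
\Xi\Big(\sum_\alpha S_\alpha(Y)Y^\alpha\Big)=\sum_\alpha S_\alpha(Y)U_\alpha,
\]
for polynomials $S_\alpha$ without constant term, defines a module homomorphism $\Xi:\Jc\to\Sc'$. Choose a homogeneous $A\notin\Jc$ of maximal weight, so that $\ff A\subset\Jc$. The one-form $\vartheta(\xi)=\Xi(\xi A)$ has tempered coefficients. It is closed, because
\[
\xi\vartheta(\xi')-\xi'\vartheta(\xi)=\vartheta([\xi,\xi']).
\]
In exponential coordinates, the invariant frame and its dual have polynomial coefficients. So the Poincar\'e lemma for tempered distributions gives $w\in\Sc'$ with $\xi w=\vartheta(\xi)$ for all $\xi\in\ff$. Setting $\Xi(A)=w$ extends $\Xi$ to the graded left ideal $\Jc+\C A$. After finitely many such steps, $\Xi$ is defined on $\Uc(\ff)$. Then $u=\Xi(1)$ satisfies $Y_j(Y^\alpha u-U_\alpha)=0$ for all $j$, as required.
\end{proof}

\begin{lemma}\label{lem-kill}
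Let $f\in\Sc(F)$ satisfy $\pi_\ell(f)=0$ for all $\ell\in\hf^\perp$. Then $\varrho(f)w=0$ for every $H$-invariant tempered distribution $w$.
\end{lemma}

\begin{proof}
By (K3), this holds for $w\in C_c(H\backslash F)$. Cutoffs and dominated convergence extend it to continuous $H$-invariant functions of polynomial growth. For general $w$, apply this case to $\varrho(\phi)w$, and let $\phi\in C_c^\infty(F)$ run through an approximate identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-liou}]
Take $u$ from Lemma \ref{lem-primitive}. Then $P_\fa u$ is constant. Take $K$ from (K2). After multiplying it by an invertible kernel, we may assume that its order is $m+m'$. The column formed by $P_\fa$ and $K\cdot\mathrm{Id}$ satisfies the hypothesis of (K1). So does the column $(Y^\alpha)_{|\alpha|=m}$. Hence there are matrices $A,A'$ of regular kernels, and regular kernels $K_\alpha$, with
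\[
A*P_\fa+A'*K=\delta\cdot\mathrm{Id},\qquad\sum_{|\alpha|=m}K_\alpha*Y^\alpha=\delta,
\]
where $\delta$ is the Dirac mass at the identity.

For $f\in\Sc_0$, put $f_\alpha=f*A'*K*K_\alpha$. This matrix has entries in $\Sc_0$, and
\[
\varrho(f)u=\varrho(f*A)P_\fa u+\sum_\alpha\varrho(f_\alpha)Y^\alpha u=\sum_\alpha\varrho(f_\alpha)U_\alpha,
\]
because $\Sc_0$ annihilates constants. For $\ell\in\Gamma\setminus\{0\}$ and $f'\in\Sc_0$,
\[
\pi_\ell(f_\alpha)\pi_\ell(f')=\pi_\ell(f*A')\,\pi_\ell(K)\,\pi_\ell(K_\alpha*f')=0.
\]
Thus $\pi_\ell(f_\alpha)=0$. This also holds for $\ell=0$, since $\int f_\alpha=0$. By Lemma \ref{lem-kill}, $\varrho(f)u=0$ for every $f\in\Sc_0$. So $u$ is a polynomial, and therefore so is $U$.
\end{proof}

\end{document}
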